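# Maxwell's equations with a stationary random rough interface: well-posedness and the validity of Rice's expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scattering of an electromagnetic plane wave by an infinite stationary random interface in $\mathbb R^3$ is well-posed, at every wavenumber and every non-grazing angle of incidence. The upper medium is lossless, and the lower medium is either a lossless dielectric or absorbing. The height and slope of the interface need only have finite moments. No smallness or mixing is assumed, and the Gaussian surfaces introduced by Rice in 1951 are included. We deduce that Rice's small-roughness series is asymptotic to all orders, and hence that the Bragg scattering law holds. The results come from integrating over the probability space a new deterministic bound whose constant is polynomial in the height and slope of the interface.

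## 1. Introduction

This paper establishes existence, uniqueness, and a priori bounds for the time-harmonic Maxwell equations
$$\operatorname{curl}E=ikH,\qquad \operatorname{curl}H=-ik\varepsilon_fE\qquad\text{in }\mathbb R^3\tag{1.1}$$
when a plane wave falls on an infinite random interface. We write $x=(y,z)\in\mathbb R^2\times\mathbb R$, and

- $f$ is a real stationary random field, whose graph $\Gamma$ separates the regions $D_\pm=\{\pm(z-f(y))>0\}$,
- $\varepsilon_f$ equals $\varepsilon_+=1$ in $D_+$ and $\varepsilon_-=\varepsilon$ in $D_-$,
- either $\varepsilon\in(0,\infty)\setminus\{1\}$ or $\operatorname{Im}\varepsilon>0$, and
- $k>0$ is arbitrary.

**Motivation.** With $f$ Gaussian, (1.1) is the standard model for radar scattering from land and sea, and for light scattering from unpolished surfaces. Rice [21] expanded its solution formally in powers of the height, and many other approximations have followed [10]. All of them approximate a field whose existence is assumed. There are three obstacles to proving that it exists.

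- The incident wave does not decay along $\Gamma$, and neither coercivity nor compactness is available.
- A Gaussian surface with decaying correlations is almost surely unbounded, so there is no plane above it on which to impose a radiation condition.
- Even for a bounded deterministic $f$, the known Maxwell estimates do not cover a sharp rough interface without absorption.

**Related previous work.** For sound-soft surfaces lying in a slab, Chandler-Wilde and Monk [7] proved well-posedness for square-integrable sources. The weighted theory of Chandler-Wilde and Elschner [6] includes plane waves in two dimensions but not in three. For Maxwell's equations, [17] assumes absorption everywhere, while [13, 18] treat layers on a conducting plate under restrictive conditions on the permittivity. Gao and Li [11] state well-posedness for real permittivities as an open question. We know of no existence theorem for Rice's problem; see also Section 1.3.

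**The contributions of this paper.** Theorems 1.3 and 1.4 show that Rice's problem is well-posed, and Theorem 1.5 justifies his expansion. We use the strategy that Pembery and Spence [20] applied to compactly supported random media. They replace the Lax–Milgram and Fredholm theories by a deterministic bound that is explicit in the random data, and integrate it over the probability space. Here this requires:

1. a deterministic bound for (1.1) that is polynomial in the height and slope of $f$ (Theorem 1.6), and
2. a way to integrate that bound when its constant and the norm of the source are both infinite for almost every sample (Theorem 2.1).

For the first, conservation of momentum controls the field on $\Gamma$, and a scalar duality argument then controls it nearby. For the second, we add absorption $\eta$ and apply the deterministic theory to the *derivative* of the solution in $\eta$, on a patch slightly wider than $1/\eta$. The resulting estimate is integrable at $\eta=0$.

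### 1.1. Statement of main results

**Notation and basic definitions.** For $V=(E,H)$ let
$$MV=(i\operatorname{curl}H,-i\operatorname{curl}E),\qquad m=m_f=\operatorname{diag}(\varepsilon_fI,I),\qquad m_\pm=\operatorname{diag}(\varepsilon_\pm I,I).$$
Then (1.1), understood in distributions, reads $(M-km)V=0$. For small $\eta>0$ put $\zeta=k+i\eta$ and $R=R_f(\eta)=(M-\zeta m_f)^{-1}$. Lemma 3.1 defines $R$ on non-decaying fields.

We write $\|\cdot\|_A$ for the norm of $L^2(A)$, omitting $A=\mathbb R^3$. Let $Q_r=(-r/2,r/2)^2$, $Q=Q_1$, and
$$S_L=\{|z|<L\},\qquad \Sigma_h=\{|z|<|f(y)|+h\}.$$

Let $(\Omega,\mathcal F,\mathbb P)$ be complete, with $L^2(\Omega)$ separable. Let $(\tau_y)_{y\in\mathbb R^2}$ be a jointly measurable group of measure-preserving maps of $\Omega$. Stationarity of $f$ means that $f(y,\omega)=f(0,\tau_y\omega)$.

**Condition 1.1 (Moments of the height and slope).** The field $f$ is stationary and almost surely locally Lipschitz, and $\Lambda:=\max\{\|f\|_{L^\infty(Q)},\|\nabla f\|_{L^\infty(Q)}\}$ lies in $L^p(\Omega)$ for every $p<\infty$.

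Let $\alpha\in\mathbb R^2$. A measurable $V:\Omega\to L^2_{\rm loc}$ is *$\alpha$-stationary* if, for each $y'$, almost surely
$$V(y+y',z,\omega)=e^{i\alpha\cdot y'}V(y,z,\tau_{y'}\omega).$$
For $h\ge1$ let
$$\|V\|_{p,h}=\big(\mathbb E\|V\|^p_{\Sigma_h\cap(Q\times\mathbb R)}\big)^{1/p}.$$
An $\alpha$-stationary $V$ is *admissible* if, for some $p>2$, these norms are finite for all $h$.

**The radiation condition.** The operators $W_yu=e^{i\alpha\cdot y}u\circ\tau_y$ form a strongly continuous unitary group on $L^2(\Omega)$. Hence $W_y=\int e^{iy\cdot\xi}P(d\xi)$ for a spectral measure $P$. We identify a function $\phi(\xi)$ with the operator $\int\phi\,dP$.

An admissible field has the form $W_yV(z)$, with *profile* $V(\cdot)\in L^2_{\rm loc}(\mathbb R;L^2(\Omega)^6)$. For profiles we write
$$\|u\|_{(n)}^2=\int_n^{n+1}\mathbb E|u(z)|^2\,dz,\qquad n\in\mathbb Z.$$
Let $\hat\xi=(\xi/|\xi|,0)$, with $\hat\xi=e_1$ at $\xi=0$, and let $\hat\xi^\perp=e_3\times\hat\xi$. Write $u_\parallel=\hat\xi\cdot u$ and $u_\perp=\hat\xi^\perp\cdot u$. Let $\beta_\pm=(k^2\varepsilon_\pm-|\xi|^2)^{1/2}$, taken in the closed first quadrant. For $\pm z>0$ define
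$$a=(E_\perp,H_\perp),\qquad b=(-H_\parallel,\varepsilon_\pm E_\parallel),\qquad w=kb\mp\beta_\pm a.\tag{1.2}$$
The two entries of $a$ are the amplitudes of the two polarisations.

**Definition 1.2 (Outgoing fields).** A field is *outgoing at $\pm\infty$* if $\|P(B)w\|_{(n)}\to0$ as $n\to\pm\infty$ for every bounded Borel set $B$. It has *amplitude* $a_\pm\in L^2(\Omega)^2$ if $a_\pm$ lies in the range of $\Pi_\pm:=P(\{\beta_\pm\in\mathbb R\})$ and $\|a-e^{i\beta_\pm|z|}a_\pm\|_{(n)}\to0$ as $n\to\pm\infty$.

**The scattering problems.** For $|\alpha|<k$ let $\beta_0=\beta_+(\alpha)$ and $\mathbf k=(\alpha,-\beta_0)$. The incident wave is $U^i=(\mathbf e,k^{-1}\mathbf k\times\mathbf e)e^{i\mathbf k\cdot x}$, where $|\mathbf e|=1$ and $\mathbf e\cdot\mathbf k=0$.

**Problem 1 (Stationary source).** Given an $\alpha$-stationary $F$, find an admissible $V$, outgoing at $\pm\infty$, such that $(M-km)V=F$ almost surely.

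**Problem 2 (Plane wave).** Find an admissible $U$ such that $(M-km)U=0$ almost surely, $U-U^i$ is outgoing at $+\infty$, and $U$ is outgoing at $-\infty$.

**Theorem 1.3 (Well-posedness for stationary sources).** *Assume Condition 1.1. Let $\alpha\in\mathbb R^2$, and let $F$ be $\alpha$-stationary and supported in $\Sigma_h$, with $\|F\|_{q,h}<\infty$ for some $q\in(2,\infty)$. Then Problem 1 has exactly one solution $V$, and $V_\eta:=R(\eta)F\to V$ in $L^2_{\rm loc}$ almost surely as $\eta\downarrow0$. Moreover*
$$\|V\|_{p,h}+\eta^{-s}\|V-V_\eta\|_{p,h}\le Ch^{N}\|F\|_{q,h}\qquad\text{for }2\le p<q,\quad 0<s<\frac{q-p}{p(q-2)}.\tag{1.3}$$
*Here $N=90$, and $C$ depends only on $k,\varepsilon,p,q,s$ and an upper bound for one moment of $\Lambda$.*

**Theorem 1.4 (Well-posedness for plane waves).** *Under Condition 1.1, for every $k>0$ and $|\alpha|<k$:*

- *Problem 2 has exactly one solution $U$, and $\|U\|_{p,h}<\infty$ for all finite $p$ and $h$.*
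- *The fields $U-U^i$ and $U$ have amplitudes $a_+$ and $a_-$ respectively.*
- *If $\varepsilon$ is real, then $\rho_+(\mathbb R^2)+\rho_-(\mathbb R^2)=1$, where*
$$\rho_\pm(B)=\beta_0^{-1}\big\langle\Theta_\pm\beta_\pm P(B)a_\pm,a_\pm\big\rangle_{L^2(\Omega)},\qquad\Theta_\pm=\operatorname{diag}(1,1/\varepsilon_\pm).$$

The number $\rho_+(B)$ is the mean fraction of the incident power that is reflected with horizontal wavevector in $B$. This is the quantity computed in applications.

Now let $f=\sigma g$. Let $[\cdot]$ denote the value at $z=0+$ minus the value at $z=0-$, and let $u_T=(u_1,u_2)$ denote the horizontal part of a vector. *Rice's series* is $\sum_n\sigma^nU_n^\pm$, where $U_0^\pm$ is the Fresnel solution for the flat interface. For $n\ge1$, $U_n^\pm=(E_n,H_n)$ is the outgoing solution of $(M-km_\pm)U_n^\pm=0$ in $\pm z>0$ with
$$[u_{n,T}]=-\sum_{j=1}^n\Big(\frac{g^j}{j!}[\partial_z^ju_{n-j,T}]+\frac{g^{j-1}\nabla g}{(j-1)!}[\partial_z^{j-1}u_{n-j,3}]\Big),\qquad u=E,H.\tag{1.4}$$

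**Theorem 1.5 (Validity of Rice's expansion).** *Let $g$ be stationary and smooth, with $\|g\|_{C^j(Q)}\in L^p(\Omega)$ for all finite $j,p$. Let $f=\sigma g$ with $0<\sigma\le1$. Then the terms $U_n^\pm$ exist and have amplitudes $a_\pm^{(n)}$ (after subtracting $U^i$ from $U_0^+$). For every $\ell\ge0$,*
$$\Big\|a_\pm-\sum_{n=0}^\ell\sigma^na_\pm^{(n)}\Big\|_{L^2(\Omega)}\le C_\ell\,\sigma^{\ell+1}.\tag{1.5}$$
*Write $\mathbb E\,g(y)g(0)=\int e^{iy\cdot\xi}\,\mathsf S(d\xi)$. Then, uniformly over Borel sets $B\subset\{|\xi|\le k\}\setminus\{\alpha\}$,*
$$\rho_+(B)=\frac{\sigma^2}{\beta_0}\int_{B-\alpha}\big(\beta_+|T|^2\big)(\alpha+\xi)\,\mathsf S(d\xi)+O(\sigma^3),\tag{1.6}$$
*where, with $E^0$ the electric field of $U_0^+$ at the origin,*
$$T(\xi)=ik(\varepsilon-1)\left(\frac{kE^0_\perp}{\beta_++\beta_-},\ \frac{\beta_-E^0_\parallel-|\xi|E_3^0}{\varepsilon\beta_++\beta_-}\right).$$
*If $g$ is centred and Gaussian, the error in (1.6) is $O(\sigma^4)$.*

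Formula (1.6) is the Bragg scattering law. The deterministic result behind these theorems is the following.

**Theorem 1.6 (A bound explicit in the interface).** *There are $C,\eta_0>0$, depending only on $k$ and $\varepsilon$, with the following property. If $f$ is a deterministic Lipschitz function with $|f|,|\nabla f|\le L$, where $L\ge1$, then*
$$\|1_{S_L}R_f(\eta)1_{S_L}\|_{L^2\to L^2}\le CL^{30}\qquad\text{for }0<\eta\le\eta_0.\tag{1.7}$$
*If $F\in L^2$ is supported in $S_L$, then $R_f(\eta)F$ converges in $L^2$ of every slab as $\eta\downarrow0$. The limit is the only outgoing solution of $(M-km)V=F$ that is square integrable on every slab. Here "outgoing" is defined with $L^2(\mathbb R^2)$ and translations in place of $L^2(\Omega)$ and $W_y$.*

**Remark 1.7 (Interpretation of Definition 1.2).** In a homogeneous medium $\partial_za=ikb$. Thus $w=0$ says that each Fourier component travels or decays away from the interface. For bounded $f$, (4.7) below gives $w=0$ outside a slab, which is the usual angular-spectrum condition. For unbounded $f$ this can only be required asymptotically.

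**Remark 1.8 (Sharpness of the rate).** For $p=2$, (1.3) holds for all $s<1/2$. It can fail for $s>1/2$ even when $f=0$: at the critical angle $|\alpha|^2=k^2\varepsilon$, the vertical wavenumber of the transmitted part of $V_\eta$ has modulus comparable to $\eta^{1/2}$.

**Remark 1.9 (What is not proved).** Uniqueness in Problems 1 and 2 is among $\alpha$-stationary fields. We do not claim that Rice's series converges. Perfect conductors, real $\varepsilon\le0$, and magnetic contrast are not treated. We have not optimised the exponents or tracked the dependence on $k$.

### 1.2. Random surfaces satisfying Condition 1.1

Let $f$ be stationary and Gaussian, with spectral measure $\mathsf S$. If $\int|\xi|^{2+\delta}\,\mathsf S(d\xi)<\infty$ for some $\delta>0$, then $f$ has $C^1$ paths by Kolmogorov's criterion, and Condition 1.1 follows from Fernique's theorem. If $\mathsf S$ has moments of all orders, the hypothesis of Theorem 1.5 follows in the same way.

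The most widely used covariance, $\sigma^2\exp(-|y|^2/\lambda^2)$, therefore satisfies Condition 1.1 for every rms height $\sigma$ and correlation length $\lambda$. Poisson sums of compactly supported Lipschitz bumps give non-Gaussian examples.

### 1.3. Discussion of the main results in the context of other work on rough surfaces

The papers [2, 14, 22] carry the method of [20] over to random periodic structures and to elastic scattering by random rough surfaces. Their surfaces lie in a fixed slab, and their data are quasi-periodic or square integrable, so the deterministic bound is finite for each sample. The paper [3] proves well-posedness for acoustic scattering by a thin stationary layer of sound-soft particles. The paper [12] analyses scalar pulses at a stationary interface in a paraxial limit.

Expansions in the height have been justified for periodic gratings [4], and for small bounded deformations in absorbing acoustic media [16]. Those arguments need $\sigma g$ to be uniformly small, which never happens for an unbounded $g$.

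Several of our tools are borrowed.

- The $\alpha$-stationary ansatz is the "stochastic Floquet" form used formally in [19].
- Lemma 3.1 is the Combes–Thomas estimate [9], and Lemma 3.2 obtains measurability from continuity as in [20].
- Averaging an $L^2$ bound over a large square is Calderón's transference argument [5].
- Lemma A.1 is a variant, with absorption, of the estimate in [7].
- Rellich identities appear in [15] for scalar rough interfaces and in [8, 13] for Maxwell's equations.
- Lemma 4.2 uses traces on circles as in [1]. The square-root singularity that it exploits also underlies [6].

### 1.4. Outline of the paper

Section 2 states a general limiting absorption theorem for stationary interfaces, and Section 3 proves it. Section 4 checks its hypotheses for Maxwell's equations and proves Theorems 1.3, 1.4, and 1.6. Section 5 proves Theorem 1.5. Two auxiliary PDE lemmas are in the appendices.

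## 2. General results on limiting absorption for stationary interfaces

### 2.1. Notation and conditions

In Sections 2 and 3, $M=-i\sum_jA_j\partial_j$ is any operator on $\mathbb R^3$ with constant Hermitian coefficients, and $m_\pm$ are any constant matrices. We set $m_f=m_\pm$ in $D_\pm$. A dot denotes $\partial/\partial\eta$.

**Condition A (Absorption).** There are $\gamma>0$ and $\eta_0\in(0,1]$ such that $\operatorname{Im}(\zeta m_\pm v\cdot\bar v)\ge\gamma\eta|v|^2$ for all vectors $v$ and all $0<\eta\le\eta_0$.

From now on $0<\eta\le\eta_0$.

**Condition B (Explicit deterministic bounds).** There is an $N$ such that, for every $\delta>0$, every $L\ge1$, and every deterministic $f$ with $|f|,|\nabla f|\le L$,
$$\|1_{S_L}\dot R_f1_{S_L}\|_{L^2\to L^2}\le CL^N\eta^{-1/2},\tag{2.1}$$
$$\|1_{S_L\cap(Q\times\mathbb R)}\dot R_f1_{S_L}\|_{L^2\to L^2}\le C_\delta L^N\eta^{-\delta}.\tag{2.2}$$

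### 2.2. From deterministic bounds to stationary solutions

**Theorem 2.1 (Stationary limiting absorption).** *Assume Conditions 1.1, A, and B, and let $F$ be as in Theorem 1.3. Then $V_\eta=R(\eta)F$ converges almost surely in $L^2_{\rm loc}$ to an admissible solution $V$ of $(M-km)V=F$, and (1.3) holds. The constant depends on $f$ only through an upper bound for one moment of $\Lambda$.*

**Remark 2.2 (The idea behind Theorem 2.1).** With absorption $\eta$, waves travel a distance of about $1/\eta$. Over that distance the height and slope of $f$ grow more slowly than any power of $1/\eta$. Since (2.1) is polynomial in $L$, this growth does not spoil the integrability of $\eta^{-1/2}$. The bound (2.2) supplies the higher moments.

## 3. Proof of the results in Section 2

### 3.1. Preliminary lemmas

**Lemma 3.1 (Exponential locality).** *There is a $c_0>0$ with the following property. For every continuous $f$ and every $F\in X_\eta:=e^{c_0\eta|x|}L^2$, the equation $(M-\zeta m_f)V=F$ has a unique solution $V=RF\in X_\eta$. If $\psi$ is real and $|\nabla\psi|\le c_0\eta$, then*
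$$\|e^\psi RF\|\le C\eta^{-1}\|e^\psi F\|.\tag{3.1}$$

*Proof of Lemma 3.1.* The operator $M$ is self-adjoint on its maximal domain. The operator $e^\psi(M-\zeta m)e^{-\psi}$ differs from $M-\zeta m$ by a multiplication operator of norm at most $Cc_0\eta$. For small $c_0$, Condition A shows that it and its adjoint are bounded below by $\gamma\eta/2$, so it is invertible.

Every space $e^{-\psi}L^2$ is contained in $X_\eta$, which is the case $\psi=-c_0\eta|x|$. The inverses for different $\psi$ therefore agree. ∎

We use the resolvent identities
$$\dot R=iRmR,\qquad R_f-R_{\tilde f}=\zeta R_f(m_f-m_{\tilde f})R_{\tilde f}.\tag{3.2}$$
Let $F$ be as in Theorem 1.3, and let $(Q^j)$ be a tiling of $\mathbb R^2$ by translates of $Q$. For any weight $\phi(y)$, stationarity and Minkowski's inequality in $L^{q/2}(\Omega)$ give
$$\big(\mathbb E\|\phi F\|^q\big)^{1/q}\le\Big(\sum_j\sup_{Q^j}|\phi|^2\Big)^{1/2}\|F\|_{q,h}.\tag{3.3}$$
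In particular, almost surely $F\in X_\eta$ for all $\eta$.

**Lemma 3.2 (Measurability and stationarity).** *The field $V_\eta$ is measurable and $\alpha$-stationary, and*
$$\big(\mathbb E\|V_\eta\|^q_{Q\times\mathbb R}\big)^{1/q}\le C\eta^{-2}\|F\|_{q,h}.\tag{3.4}$$

*Proof of Lemma 3.2.* If $f_n\to f$ locally uniformly, then $m_{f_n}\to m_f$ boundedly and almost everywhere. By (3.1) and (3.2), $R_{f_n}\to R_f$ strongly, both on $L^2$ and on $X_\eta$. Thus $(f,F)\mapsto R_fF$ is continuous on a product of separable metric spaces, and so $V_\eta$ is measurable.

Stationarity follows from uniqueness in $X_\eta$. The bound follows from (3.1) and (3.3) with $\psi=-c_0\eta|y|$. ∎

Fix $\delta\in(0,1)$ and let $r=\lceil\eta^{-1-\delta}\rceil$. Let $\pi$ be the nearest-point projection onto $\overline{Q_{3r}}$, and define
$$\tilde f=f\circ\pi,\qquad\tilde F=1_{Q_{3r}\times\mathbb R}F,\qquad L_r=1+\max\{\|f\|_{L^\infty(Q_{3r})},\|\nabla f\|_{L^\infty(Q_{3r})}\}.$$
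Since $\pi$ is 1-Lipschitz, $|\tilde f|,|\nabla\tilde f|\le L_r$ on all of $\mathbb R^2$.

**Lemma 3.3 (Reduction to a patch).** *The difference $Z=\dot V_\eta-\dot R_{\tilde f}\tilde F$ satisfies $(\mathbb E\|Z\|^q_{Q_r\times\mathbb R})^{1/q}\le C_\delta\|F\|_{q,h}$.*

*Proof of Lemma 3.3.* Write $\tilde R=R_{\tilde f}$ and $\tilde m=m_{\tilde f}$. Then
$$-iZ=(R-\tilde R)mRF+\tilde R(m-\tilde m)RF+\tilde R\tilde m(R-\tilde R)F+\tilde R\tilde m\tilde R(F-\tilde F).$$
By (3.2), each term applies to $F$ at most three resolvents and some bounded multiplications. One of these multiplications vanishes on $Q_{3r}\times\mathbb R$.

Let $\psi=-c_0\eta\operatorname{dist}(y,Q_r)$. Use (3.1) with $\psi$ to the left of the vanishing factor, and with $\psi/2$ to its right. Since $\psi\le-c_0\eta r$ outside $Q_{3r}$,
$$\|Z\|_{Q_r\times\mathbb R}\le C\eta^{-3}e^{-c_0\eta r/2}\|e^{\psi/2}F\|.$$
By (3.3), the last norm is at most $Cr\|F\|_{q,h}$ in $L^q(\Omega)$. Finally, $\eta^{-3}re^{-c_0\eta r/2}\le C_\delta$. ∎

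### 3.2. Proof of Theorem 2.1

The variable $L_r$ is the maximum of $9r^2$ variables, each distributed as $1+\Lambda$. Hence
$$\|L_r^N\|_{L^t(\Omega)}\le(9r^2)^{1/t}\|(1+\Lambda)^N\|_{L^t(\Omega)}.$$
Since we may increase $t$, it follows that $\|L_r^N\|_{L^t(\Omega)}\le C\eta^{-\delta}$ for every finite $t$. Also, (3.3) gives $(\mathbb E\|\tilde F\|^q)^{1/q}\le3r\|F\|_{q,h}$.

We have $\Sigma_h\cap(Q_{3r}\times\mathbb R)\subset S_{hL_r}$. For each sample, Condition B applied to $\tilde f$ therefore gives
$$\|\dot V_\eta\|_{\Sigma_h\cap(Q_r\times\mathbb R)}\le C(hL_r)^N\eta^{-1/2}\|\tilde F\|+\|Z\|_{Q_r\times\mathbb R},$$
$$\|\dot V_\eta\|_{\Sigma_h\cap(Q\times\mathbb R)}\le C(hL_r)^N\eta^{-\delta}\|\tilde F\|+\|Z\|_{Q_r\times\mathbb R}.$$

We now integrate over $\Omega$, using Hölder's inequality and Lemma 3.3. By stationarity, the first left-hand side has $L^2(\Omega)$ norm exactly $r\|\dot V_\eta\|_{2,h}$. This factor $r$ cancels the one coming from $\tilde F$. For $2<t<q$ we obtain
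$$\|\dot V_\eta\|_{2,h}\le Ch^N\eta^{-1/2-\delta}\|F\|_{q,h},\qquad\|\dot V_\eta\|_{t,h}\le Ch^N\eta^{-1-3\delta}\|F\|_{q,h}.$$

Take $t>p$ and write $1/p=\theta/2+(1-\theta)/t$. Interpolation bounds $\|\dot V_\eta\|_{p,h}$ by $Ch^N\eta^{\theta/2-1-3\delta}\|F\|_{q,h}$. As $t\uparrow q$, we have $\theta/2\to(q-p)/(p(q-2))$. Choosing $t$ close to $q$ and $\delta$ small gives
$$\|\dot V_\eta\|_{p,h}\le Ch^N\eta^{s-1}\|F\|_{q,h}.$$
Integrating in $\eta$, and using (3.4) at $\eta_0$, gives the limit $V$ and the bound (1.3).

The same argument applies with any larger $h$, so $V$ is admissible. By Fubini's theorem and stationarity, almost surely $\int_0^{\eta_0}\|\dot V_\eta\|_K\,d\eta<\infty$ for every compact $K$. This gives almost sure convergence, and the equation passes to the limit. ∎

## 4. Proofs of Theorems 1.3, 1.4, and 1.6

### 4.1. Placing Maxwell's equations into the framework of Section 2

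The Maxwell operator $M$ has the form required in Section 2. Condition A is immediate for real $\varepsilon$. If $\operatorname{Im}\varepsilon>0$, we choose $\eta_0$ so that $\operatorname{Im}(\zeta\varepsilon)$ and $\operatorname{Im}(\zeta^2\varepsilon)$ are bounded below by a positive constant, and Condition A follows.

The antiunitary map $\mathcal C(E,H)=(\bar E,-\bar H)$ commutes with $M$. Therefore
$$R^*=\mathcal CR\,\mathcal C,\qquad\dot R^*=\mathcal C\dot R\,\mathcal C.\tag{4.1}$$

### 4.2. Verifying Condition B

In this subsection $f$ is deterministic with $|f|,|\nabla f|\le L$, and all constants are independent of $f$, $L$, and $\eta$. The upward unit normal $\nu$ to $\Gamma$ satisfies $\nu_3\ge1/(2L)$.

**Lemma 4.1 (Uniform resolvent bound).** *The bound (1.7) holds.*

*Proof of Lemma 4.1.* Mollifying $f$ preserves the bound $L$, and the resolvents converge strongly by the proof of Lemma 3.2. So we may assume that $f$ is smooth with bounded derivatives.

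Let $F=(J,K)$ be supported in $S_L$. Until Step 4, assume that
$$\Phi:=\|F\|+\|\operatorname{div}J\|+\|\operatorname{div}K\|<\infty.$$
The field $V=RF\in L^2$ satisfies
$$\begin{aligned}\operatorname{curl}E&=i(\zeta H+K),&\operatorname{curl}H&=-i(\zeta\varepsilon_fE+J),\\ \zeta\operatorname{div}(\varepsilon_fE)&=-\operatorname{div}J,&\zeta\operatorname{div}H&=-\operatorname{div}K.\end{aligned}\tag{4.2}$$
Hence $H\in H^1(\mathbb R^3)$. For real $\varepsilon$, Lemma B.1 gives $E\in H^1(D_\pm)$.

Put $X=\|V\|_{S_{3L}}+\Phi$ and $Y=(\Phi X)^{1/2}$, so that $\Phi\le Y\le X$. Taking the imaginary part of $\langle F,V\rangle$ gives
$$\eta\|V\|^2\le CY^2,\qquad\text{and}\qquad\|E\|_{D_-}\le CY\quad\text{if }\operatorname{Im}\varepsilon>0.\tag{4.3}$$

*Step 1: the traces on $\Gamma$ control $X$.* Let $u=E$ if $\varepsilon$ is real, and $u=H$ otherwise. By (4.2), in $D_\pm$,
$$(\Delta+\zeta^2\varepsilon_\pm)E=-\zeta J-i\operatorname{curl}K-(\zeta\varepsilon_\pm)^{-1}\nabla\operatorname{div}J,$$
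$$(\Delta+\zeta^2\varepsilon_\pm)H=-\zeta\varepsilon_\pm K+i\operatorname{curl}J-\zeta^{-1}\nabla\operatorname{div}K.$$
Let $u^\pm$ be the traces of $u$ from $D_\pm$. Applying Lemma A.1 to each component gives
$$\|u\|_{S_{4L}}\le CL^3\big(\|u^+\|_\Gamma+\|u^-\|_\Gamma+\Phi\big).$$

Let $\chi(z)$ be a cutoff equal to 1 on $S_{3L}$ and supported in $S_{4L}$. Pairing $\operatorname{curl}E$ with $\chi^2H$ and integrating by parts gives
$$\Big|\zeta\|\chi H\|^2-\bar\zeta\int\bar\varepsilon_f|\chi E|^2\Big|\le C\int\chi|E||H|+C\Phi\|\chi V\|.$$
The segment $[1,\varepsilon]$ avoids $0$, so $|\int\bar\varepsilon_f|\chi E|^2|\ge c\|\chi E\|^2$. For either choice of $u$, Young's inequality now gives $\|\chi V\|\le C(\|u\|_{S_{4L}}+\Phi)$. Therefore
$$X\le CL^3\big(\|u^+\|_\Gamma+\|u^-\|_\Gamma+\Phi\big).\tag{4.4}$$

*Step 2: real $\varepsilon$.* The vector field $\mathcal T(v)=\operatorname{Re}(v_3\bar v)-\frac12|v|^2e_3$ satisfies
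$$\operatorname{div}\mathcal T(v)=\operatorname{Re}\big(\bar v_3\operatorname{div}v+(\operatorname{curl}v\times\bar v)_3\big).$$
By (4.2), in $D_\pm$,
$$\operatorname{div}\big(\varepsilon_\pm\mathcal T(E)+\mathcal T(H)\big)=2\eta\varepsilon_\pm\operatorname{Re}(E\times\bar H)_3+O\big((|F|+|\operatorname{div}J|+|\operatorname{div}K|)|V|\big).$$
By (4.3), the integral of the right-hand side is $O(Y^2)$.

The field $H$, the tangential part $E_{\tan}$, and $d=\varepsilon_fE\cdot\nu$ do not jump across $\Gamma$. Moreover
$$\varepsilon_\pm\mathcal T(E^\pm)\cdot\nu=\operatorname{Re}\big((E_{\tan})_3\bar d\big)+\tfrac12\nu_3\big(|d|^2/\varepsilon_\pm-\varepsilon_\pm|E_{\tan}|^2\big).$$
Applying the divergence theorem in $D_+$ and $D_-$ and adding, we obtain
$$\frac{|1-\varepsilon|}2\int_\Gamma\nu_3\big(|E_{\tan}|^2+|d|^2/\varepsilon\big)\le CY^2.$$
Hence $\|E^\pm\|_\Gamma\le CL^{1/2}Y$. Then (4.4) gives $X\le CL^{7/2}Y$, that is, $X\le CL^7\Phi$.

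*Step 3: $\operatorname{Im}\varepsilon>0$.* Apply the identity $\|\nabla v\|^2=\|\operatorname{curl}v\|^2+\|\operatorname{div}v\|^2$ to a cutoff of $H$. This gives $\|\nabla H\|_{S_{2L}}\le CX$.

For $0<t\le1/4$, the layer $\mathcal L=\{t<f(y)-z<2t\}$ lies at distance more than $t/(2L)$ from $\Gamma$. Let $\varrho$ be a mollifier of radius $t/(2L)$. The first equation in (4.2), together with (4.3), gives $\|H*\varrho\|_{\mathcal L}\le CLY/t$. Also $\|H-H*\varrho\|_{\mathcal L}\le CtX$. Integrating along vertical segments,
$$\int_{\mathbb R^2}|H(y,f(y))|^2dy\le\frac2t\|H\|_{\mathcal L}^2+4t\|\nabla H\|_{S_{2L}}^2\le C\big(L^2t^{-3}Y^2+tX^2\big).$$
Thus (4.4) gives $X\le CL^{7/2}(Lt^{-3/2}Y+t^{1/2}X)$. Taking $t=cL^{-7}$ with $c$ small yields $X\le CL^{15}Y$, that is, $X\le CL^{30}\Phi$.

*Step 4: general $F\in L^2$.* By the Lax–Milgram theorem there are $\varphi_1,\varphi_2\in H^1(\mathbb R^3)$, of norm at most $C\|F\|$, such that
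$$\operatorname{div}(J-\varepsilon_f\nabla\varphi_1)=-\varepsilon_f\varphi_1,\qquad\operatorname{div}(K-\nabla\varphi_2)=-\varphi_2.$$
Let $\chi(z)$ equal 1 on $S_{2L}$ and be supported in $S_{3L}$. Put $G=(\nabla(\chi\varphi_1),\nabla(\chi\varphi_2))$. Since $MG=0$,
$$RF=R(F-mG)-G/\zeta.$$
The first component of $F-mG$ is $\chi(J-\varepsilon_f\nabla\varphi_1)-\varphi_1\varepsilon_f\nabla\chi$, and $\varepsilon_f\nabla\chi$ is smooth. The second component has the same form. So $F-mG$ has $\Phi\le C\|F\|$, and Steps 1–3 apply to it with $3L$ in place of $L$. ∎

**Lemma 4.2 (Condition B for Maxwell's equations).** *Condition B holds with $N=90$.*

*Proof of Lemma 4.2.* In this proof $\beta_\pm$ is defined with $\zeta$ in place of $k$. With $k_\pm=k|\varepsilon_\pm|^{1/2}$, we have $\operatorname{Im}\beta_\pm>0$ and
$$|\beta_\pm|^2\ge c\big(\eta+\big||\xi|-k_\pm\big|\big).$$

Let $F$ and $F'$ be supported in $S_L$, and let $V=RF$ and $V'=R^*F'$. By (3.2), $\langle\dot RF,F'\rangle=i\langle mV,V'\rangle$. For $\pm z>L$, both fields are $L^2$ solutions of homogeneous Helmholtz equations. Their Fourier transforms in $y$ are therefore proportional to $e^{i\beta_\pm|z|}$ and $e^{-i\bar\beta_\pm|z|}$ respectively. For $t>L$ this gives
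$$\int_{\pm z>t}m_\pm V\cdot\overline{V'}=\int_{\mathbb R^2}\frac{i}{2\beta_\pm}\,m_\pm\widehat V(\xi,\pm t)\cdot\overline{\widehat{V'}(\xi,\pm t)}\,d\xi.$$
Add the integral over $S_t$, average over $t\in(L,2L)$, and bound $V'$ by Lemma 4.1. We obtain
$$\|\dot RF\|_{S_L}\le CL^{30}\Big(\|V\|_{S_{2L}}+\sum_\pm\|\beta_\pm^{-1}\widehat V\|_{S_{2L}}\Big).\tag{4.5}$$
Since $|\beta_\pm|\ge c\eta^{1/2}$, Lemma 4.1 now gives (2.1) with $L^{60}$.

Next let $F$ be supported in $S_L\cap(Q\times\mathbb R)$, with $\|F\|=1$. Let $0<\delta\le1/2$ and $\phi=(1+|y|)^{1/2+\delta}$. Use (2.1) where $|y|\le\eta^{-1-\delta}$, and (3.1) with $\psi=c_0\eta|y|$ elsewhere. This gives
$$\|\phi\dot RF\|_{S_{2L}}\le C_\delta L^{60}\eta^{-1-2\delta}.$$
Also $\|\phi R(\eta_0)F\|\le C$ by (3.1). Integrating in $\eta$ gives $\|\phi V\|_{S_{2L}}\le C_\delta L^{60}\eta^{-2\delta}$.

Functions in $H^{1/2+\delta}(\mathbb R^2)$ have $L^2$ traces on circles, uniformly for radii in $[k_\pm/2,2k_\pm]$. Using polar coordinates in $\xi$,
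$$\|\beta_\pm^{-1}\widehat V\|^2_{S_{2L}}\le C_\delta\log(2/\eta)\,\|\phi V\|^2_{S_{2L}}.$$
So (4.5) gives $\|\dot RF\|_{S_L}\le C_\delta L^{90}\eta^{-3\delta}$. Taking adjoints with (4.1), and renaming $\delta$, gives (2.2). ∎

### 4.3. Stationary fields far from the interface

We return to random $f$. If $G$ is $\alpha$-stationary and supported in $\Sigma_h$, and $p>2$, then Hölder's inequality and Condition 1.1 give
$$\|G\|_{(n)}\le\mathbb P(\Lambda+h>|n|-1)^{1/2-1/p}\,\|G\|_{p,h}\le C_{p,h}(1+|n|)^{-3}\|G\|_{p,h}.\tag{4.6}$$

**Lemma 4.3 (Structure of outgoing fields).** *Let $V$ be admissible and outgoing at $\pm\infty$. Suppose that on $\pm z>0$ it satisfies $(M-km_\pm)V=G$, with $\|G\|_{(n)}\le A(1+|n|)^{-3}$. Then, on that half-line,*
$$\|w\|_{(n)}\le CA(1+|n|)^{-2}.$$
*Moreover $V$ has an amplitude, and $\|a_\pm\|_{L^2(\Omega)}\le C(A+\|V\|_{2,1})$. The bound on $w$ also holds, uniformly in $\eta$, when $k$ is replaced by $\zeta$ throughout.*

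*Proof of Lemma 4.3.* We treat $z>0$ and write $\beta=\beta_+$. For $z<0$, replace $\beta$ by $-\beta_-$ and reverse the direction of integration.

Let $v=(H_3,-\varepsilon_\pm E_3)$. In the frame $(\hat\xi,\hat\xi^\perp,e_3)$, the gradient acts on profiles as $(i|\xi|,0,\partial_z)$. After applying any $P(B)$ with $B$ bounded, the six equations become
$$|\xi|a=kv+G^{(1)},\qquad\partial_za=ikb+G^{(2)},\qquad\partial_zb=ik\varepsilon_\pm a-i|\xi|v+G^{(3)}.$$
Each $G^{(j)}$ is a bounded matrix function of $\xi$ applied to $G$. The first equation shows that $a(z)$ is in the domain of $\beta$ for almost every $z$. Eliminating $v$ gives
$$\partial_zw=-i\beta w+\tilde G,\qquad\partial_za=i\beta a+iw+G^{(2)},$$
where $\tilde G=i|\xi|G^{(1)}-\beta G^{(2)}+kG^{(3)}$.

We have $|e^{i\beta t}|\le1$ for $t\ge0$, and $P(B)w\to0$ along a sequence of heights. Therefore
$$P(B)w(z)=-\int_z^\infty e^{i\beta(t-z)}P(B)\tilde G(t)\,dt.$$
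For large $|\xi|$ we have $\operatorname{Im}\beta\ge c|\xi|$. So the integral of $(1+|\xi|)|e^{i\beta t}|$ over any interval of length 2 in $[0,\infty)$ is bounded uniformly in $\xi$. Apply Young's convolution inequality pointwise in a spectral representation of $P$, and let $B\uparrow\mathbb R^2$. This gives
$$\|w\|_{(n)}\le C\sum_{j\ge n}\|G\|_{(j)},\tag{4.7}$$
which proves the first claim. The argument is unchanged with $\zeta$ in place of $k$.

Now $iw+G^{(2)}$ has norm at most $CA$ in $L^1(0,\infty;L^2(\Omega))$. Choose $z_0\in(0,1)$ with $\|a(z_0)\|_{L^2(\Omega)}\le\|V\|_{2,1}$. Then
$$a(z)=e^{i\beta(z-z_0)}a(z_0)+\int_{z_0}^ze^{i\beta(z-t)}(iw+G^{(2)})(t)\,dt.$$
On the range of $\Pi_+$ the exponentials are unitary. So $e^{-i\beta z}\Pi_+a(z)$ converges to a limit $a_+$ with the stated bound. On the orthogonal complement $e^{i\beta t}\to0$ strongly, so $(1-\Pi_+)a(z)\to0$ by dominated convergence. ∎

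For a solution of Problem 1, the field $G=F+k(m-m_\pm)V$, restricted to $\pm z>0$, is supported in $\Sigma_h$. By (4.6), Lemma 4.3 applies with
$$A=C_{p,h}\big(\|F\|_{p,h}+\|V\|_{p,h}\big).\tag{4.8}$$

### 4.4. Completion of the proofs

*Proof of Theorem 1.3.* **Existence.** By Lemma 4.2, Theorem 2.1 applies. It remains to check that the limit $V$ is outgoing.

By (3.4), the profile of $V_\eta$ is square integrable on $\mathbb R$, so $V_\eta$ is outgoing for the wavenumber $\zeta$. Lemma 4.3, (4.8), and (1.3) give $\|w_\eta\|_{(n)}\le C(1+|n|)^{-2}$ uniformly in $\eta$. As $\eta\downarrow0$, the functions $\beta_\pm$ converge uniformly on bounded sets $B$. Hence $P(B)w$ satisfies the same bound, and $V$ is outgoing.

**Uniqueness.** For fields $V,\tilde V$ that are locally in $H(\operatorname{curl})$,
$$\operatorname{div}\big(E\times\overline{\tilde H}+\overline{\tilde E}\times H\big)=i\big(MV\cdot\overline{\tilde V}-V\cdot\overline{M\tilde V}\big).$$
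If both fields are $\alpha$-stationary, the expectation of each product depends only on $z$. Therefore
$$\partial_z\mathcal B=i\,\mathbb E\big(MV\cdot\overline{\tilde V}-V\cdot\overline{M\tilde V}\big),\qquad\mathcal B(z):=\mathbb E\big(E\times\overline{\tilde H}+\overline{\tilde E}\times H\big)_3.\tag{4.9}$$

Let $V$ solve Problem 1 with $F=0$. Put $\tilde F=1_{\Sigma_h}V/(1+|V|)$, which is bounded and $\alpha$-stationary. By the existence part, there is an outgoing $(-\alpha)$-stationary solution $V'$ with source $\mathcal C\tilde F$. Then $\tilde V=\mathcal CV'$ is $\alpha$-stationary and satisfies $(M-k\bar m)\tilde V=\tilde F$. By (4.9),
$$i\,\partial_z\mathcal B=\mathbb E\big(1_{\Sigma_h}|V|^2/(1+|V|)\big)\ge0.\tag{4.10}$$

Define $\tilde a,\tilde b$ from $\tilde V$ as in (1.2), but with $\bar\varepsilon_\pm$. Let $\tilde w=k\tilde b\pm\bar\beta_\pm\tilde a$. Complex conjugation intertwines the groups $W_y$ for $-\alpha$ and $\alpha$, and so replaces $\xi$ by $-\xi$. This leaves $\beta_\pm$ unchanged and changes the frame $(\hat\xi,\hat\xi^\perp)$ at most by a sign. Hence $\tilde a$ and $\tilde w$ have the same norms as the fields $a$ and $w$ of $V'$.

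Expanding the cross products in this frame gives, for $\pm z>0$,
$$k\mathcal B=k\langle\Theta_\pm b,\tilde a\rangle+k\langle\Theta_\pm a,\tilde b\rangle=\langle\Theta_\pm w,\tilde a\rangle+\langle\Theta_\pm a,\tilde w\rangle,$$
because the terms containing $\beta_\pm$ cancel. By Lemma 4.3, $\|a\|_{(n)}$ and $\|\tilde a\|_{(n)}$ are bounded, while $\|w\|_{(n)}$ and $\|\tilde w\|_{(n)}$ tend to zero. So $\mathcal B\to0$ along sequences tending to $+\infty$ and to $-\infty$. Then (4.10) forces $V=0$ in $\Sigma_h$, and $h$ is arbitrary. ∎

*Proof of Theorem 1.4.* Let $\chi=\chi_0(z-f(y))$, where $\chi_0$ is smooth, vanishes on $(-\infty,0]$, and equals 1 on $[1,\infty)$. The source $F=-[M,\chi]U^i$ is supported in $\Sigma_1$ and bounded by $C(1+|\nabla f|)$. So $\|F\|_{q,1}<\infty$ for every finite $q$.

By (4.6), $\|(1-\chi)U^i\|_{(n)}\to0$ as $n\to+\infty$, and $\|\chi U^i\|_{(n)}\to0$ as $n\to-\infty$. Hence $U$ solves Problem 2 exactly when $U-\chi U^i$ solves Problem 1 with source $F$. Theorem 1.3 gives the first assertion. Lemma 4.3, with $G=k(m-m_\pm)U$, gives the second.

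Now let $\varepsilon$ be real. By (4.9) with $V=\tilde V=U$, the mean flux
$$k\operatorname{Re}\mathbb E(E\times\bar H)_3=k\operatorname{Re}\langle\Theta_\pm b,a\rangle$$
is independent of $z$. For $z>0$, split $a=a^s+a^i$ into its scattered and incident parts. Then $|a^i|=1$, $\beta_+a^i=\beta_0a^i$, and $kb=w^s+\beta_+(a^s-a^i)$. The cross terms between $a^s$ and $a^i$ have purely imaginary sum, so the flux equals
$$\langle(\operatorname{Re}\beta_+)a^s,a^s\rangle-\beta_0+\operatorname{Re}\langle w^s,a\rangle.$$
Since $\operatorname{Re}\beta_+$ is bounded, the average of this over $(n,n+1)$ tends to $\beta_0(\rho_+(\mathbb R^2)-1)$ as $n\to+\infty$. In the same way, the average flux tends to $-\beta_0\rho_-(\mathbb R^2)$ as $n\to-\infty$. Equating the two limits gives the third assertion. ∎

*Proof of Theorem 1.6.* The bound is Lemma 4.1. Convergence follows by integrating (2.1), which holds for all larger $L$ as well.

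Lemma 4.3 uses only the spectral theorem, so it holds with $L^2(\mathbb R^2)$ in place of $L^2(\Omega)$. Here $G$ vanishes outside $S_L$, so (4.6) is not needed. The proof of Theorem 1.3 then applies with $\mathbb E$ replaced by $\int dy$ and with $\tilde F=1_{S_h}V$. ∎

## 5. Proof of Theorem 1.5

### 5.1. The flat interface

Call an $\alpha$-stationary field on $\mathbb R^2$ *regular* if it is smooth and its $C^j(Q)$ norms lie in every $L^p(\Omega)$, $p<\infty$. On a closed half-space we use the $C^j$ norms on $Q\times\{0\le\pm z\le h\}$, and require their $L^p(\Omega)$ norms to grow at most polynomially in $h$.

The $C^j$ norms of a regular field up to the random height $\|g\|_{L^\infty(Q)}+h$ then also have all moments. This follows by splitting according to the integer part of that height and applying the Cauchy–Schwarz inequality.

**Lemma 5.1 (The flat transmission problem).** *Let $A^E,A^H$ be regular horizontal vector fields on $\mathbb R^2$. There is exactly one pair of regular outgoing solutions of $(M-km_\pm)V^\pm=0$ in $\pm z>0$ with $[E_T]=A^E$ and $[H_T]=A^H$. Its amplitudes are $\Pi_\pm a(0\pm)$, where $a(0-)=a(0+)-(A^E_\perp,A^H_\perp)$ and*
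$$a(0+)=\left(\frac{\beta_-A^E_\perp-kA^H_\parallel}{\beta_++\beta_-},\ \frac{k\varepsilon A^E_\parallel+\beta_-A^H_\perp}{\varepsilon\beta_++\beta_-}\right).\tag{5.1}$$

*Proof of Lemma 5.1.* Fix a smooth $\phi$ supported in $(-1,1)$ with $\phi(0)=1$, and put $Z=\phi(z)(A^E,A^H)$. Let $V$ solve Problem 1 for $f=0$ with source $F=-1_{z>0}(M-km_+)Z$. Then $V+1_{z>0}Z$ solves the transmission problem. Uniqueness follows from Theorem 1.3.

For $f=0$, $R$ commutes with horizontal translations. Each horizontal derivative of $V$ therefore solves Problem 1 with the corresponding derivative of $F$, and so satisfies (1.3). In each half-space, the curl and divergence equations express vertical derivatives through horizontal ones. Sobolev embedding now gives regularity.

By (4.7), $w=0$. Thus $kb=\pm\beta_\pm a$ and $a(z)=e^{i\beta_\pm|z|}a(0\pm)$ for $\pm z>0$. The jump conditions read
$$a(0+)-a(0-)=(A^E_\perp,A^H_\perp),\qquad\beta_+a(0+)+\Theta_-\beta_-a(0-)=k(-A^H_\parallel,A^E_\parallel),$$
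and solving them gives (5.1).

The denominators in (5.1) do not vanish. Indeed, $\beta_\pm$ lie in the closed first quadrant and are not both zero, and $\operatorname{Re}(\beta_-/\varepsilon)>0$ when $\operatorname{Im}\varepsilon>0$. ∎

### 5.2. The remainder and the Bragg law

*Proof of Theorem 1.5.* By induction, the right-hand sides of (1.4) are regular, so Lemma 5.1 defines regular fields $U_n^\pm$. Extend each of them across $z=0$ by its Taylor polynomial in $z$ of degree $\ell+2$, and put
$$\mathcal U^\pm=\sum_{n=0}^\ell\sigma^nU_n^\pm.$$

The components of a vector $u$ along the tangents $e_j+\sigma\partial_jg\,e_3$ of $\Gamma$ are $u_T+\sigma u_3\nabla g$. Let $A_\sigma=(A^E_\sigma,A^H_\sigma)$ consist of these components of $\mathcal U^+-\mathcal U^-$ at $z=\sigma g(y)$. Then $A_\sigma$ and its first derivatives in $y$ are $C^{\ell+1}$ in $\sigma$.

The Fresnel conditions and (1.4) say precisely that the Taylor coefficients of $A_\sigma$ in $\sigma$ vanish up to order $\ell$. By Taylor's theorem, $\|A_\sigma\|_{C^1(Q)}=O(\sigma^{\ell+1})$ in every $L^p(\Omega)$.

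Define
$$\mathcal U=\mathcal U^+-\phi(z-\sigma g)A_\sigma\ \text{ in }D_+,\qquad\mathcal U=\mathcal U^-\ \text{ in }D_-.$$
The tangential components of $\mathcal U$ do not jump across $\Gamma$, so $F_\sigma=(M-km)\mathcal U$ is a function. It is supported in $\Sigma_1$ and has two parts.

- The part coming from $A_\sigma$ is bounded by $C(1+|\nabla g|)(|A_\sigma|+|\nabla A_\sigma|)$.
- The part coming from the Taylor extensions is supported in $|z|\le\sigma|g|$. On each side of $z=0$ it equals $z^{\ell+2}$ times a regular field there.

Hence $\|F_\sigma\|_{q,1}\le C\sigma^{\ell+1}$ for every finite $q$.

On $\pm z>0$, the difference $\mathcal U-\mathcal U^\pm$ is supported in $\Sigma_1$. By (4.6) it affects neither the radiation condition nor the amplitudes. So $\mathcal U-U$ solves Problem 1 with source $F_\sigma$, and its amplitudes are $\sum_{n\le\ell}\sigma^na_\pm^{(n)}-a_\pm$. The constants in (1.3) and (4.8) are uniform for $\sigma\le1$, so Lemma 4.3 gives (1.5).

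We next compute $a_+^{(1)}$. The Fresnel field has $[H_0]=0$ and $[E_{0,3}]=(1-1/\varepsilon)E^0_3e^{i\alpha\cdot y}$. By (1.1),
$$[\partial_zE_{0,T}]=\nabla_y[E_{0,3}],\qquad[\partial_zH_{0,T}]=ik(1-\varepsilon)\,e_3\times E_0.$$
The data (1.4) for $n=1$ are therefore
$$A^E=-\nabla_y\big(g[E_{0,3}]\big),\qquad A^H=ik(\varepsilon-1)\,g\,e_3\times E_0.$$
Substituting these in (5.1) gives $a_+^{(1)}=\Pi_+T(\xi)g(0)$.

If $\alpha\notin B$, then $P(B)a_+^{(0)}=0$. Hence (1.5) gives
$$\beta_0\rho_+(B)=\sigma^2\langle\beta_+P(B)a_+^{(1)},a_+^{(1)}\rangle+2\sigma^3\operatorname{Re}\langle\beta_+P(B)a_+^{(1)},a_+^{(2)}\rangle+O(\sigma^4).$$
Since $\mathbb E|P(B)g(0)|^2=\mathsf S(B-\alpha)$, this proves (1.6).

Finally, let $g$ be centred and Gaussian, and let $\mathcal H\subset L^2(\Omega)$ be the closed span of the variables $g(y)$. Both $\mathcal H$ and $\mathcal H^\perp$ are invariant under $W_y$, and hence under functions of $\xi$. So the profile of $U_1^\pm$ has components in $\mathcal H$.

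The data for $U_2^\pm$ are then sums of products of two elements of $\mathcal H$. These lie in $\mathcal H^\perp$, because third moments of centred jointly Gaussian variables vanish. By (5.1), $a_+^{(2)}$ has components in $\mathcal H^\perp$, so the $\sigma^3$ term is zero. ∎

## Appendix A. A scalar estimate with $L^2$ boundary data

**Lemma A.1.** *Let $f$ be smooth with bounded derivatives, and let $|f|,|\nabla f|\le L$ with $L\ge1$. Let $D$ be $D_+$ or $D_-$, and let $\operatorname{Im}\kappa^2>0$. Suppose $u\in H^1(D)$ satisfies $(\Delta+\kappa^2)u=u_0+\operatorname{div}u_1$, where $u_0,u_1\in L^2(D)$ are supported in $S_L$. Then*
$$\|u\|_{D\cap S_L}\le CL^3\big(\|u\|_\Gamma+\|u_0\|_D+\|u_1\|_D\big),$$
*where $C$ depends only on an upper bound for $|\kappa|$.*

*Proof of Lemma A.1.* By reflection we may take $D=D_+$. All volume norms and integrals below are restricted to $D$.

Given $\phi\in L^2$ supported in $S_L$, let $v\in H_0^1(D)\cap H^2(D)$ solve $(\Delta+\kappa^2)v=\phi$. Green's formula gives
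$$\int u\phi=-\int_\Gamma u\,\partial_\nu v+\int(u_0v-u_1\cdot\nabla v).$$
It therefore suffices to prove
$$\|v\|_{S_L}+\|\nabla v\|_{S_L}+\|\partial_\nu v\|_\Gamma\le CL^3\|\phi\|.\tag{A.1}$$

Testing the equation with $v$ gives $\operatorname{Im}\kappa^2\,\|v\|_{H^1}^2\le C\|\phi\|\|v\|_{S_L}$.

Let $t=z+2L\ge L$ and $\mu=2-L/t\in[1,2]$. Test the equation with $2\mu\partial_zv+\mu'v$, take real parts, and integrate by parts. This gives
$$\int_\Gamma\mu\nu_3|\partial_\nu v|^2+\int\Big(\frac{2L}{t^2}|\partial_zv|^2-\frac{3L}{t^4}|v|^2\Big)=-\operatorname{Re}\int\phi\,\overline{(2\mu\partial_zv+\mu'v)}-2\operatorname{Im}\kappa^2\operatorname{Im}\int\mu v\,\partial_z\bar v.$$
The right-hand side is at most $C\|\phi\|(\|v\|_{S_L}+\|\partial_zv\|_{S_L})$.

Since $v=0$ on $\Gamma$, we have $\int t^{-4}|v|^2=\frac23\operatorname{Re}\int t^{-3}\bar v\,\partial_zv$. This gives the Hardy inequality $\int t^{-4}|v|^2\le\frac49\int t^{-2}|\partial_zv|^2$. With $I^2=L\int t^{-2}|\partial_zv|^2$, it follows that
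$$\|v\|_{S_{2L}}+\|\partial_zv\|_{S_{2L}}\le CL^{3/2}I,\qquad\int_\Gamma\nu_3|\partial_\nu v|^2+\tfrac23I^2\le CL^{3/2}\|\phi\|\,I.$$
Hence $I\le CL^{3/2}\|\phi\|$. This gives $\|v\|_{S_{2L}}\le CL^3\|\phi\|$ and $\|\partial_\nu v\|_\Gamma\le CL^2\|\phi\|$.

Finally, testing with $\chi^2v$ for a cutoff $\chi(z)$ gives $\|\nabla v\|_{S_L}\le C(\|v\|_{S_{2L}}+\|\phi\|)$. This proves (A.1). ∎

## Appendix B. Piecewise regularity of the electric field

The following fact is standard. We include a proof because $\Gamma$ is unbounded.

**Lemma B.1.** *Let $\varepsilon>0$, and let $f$ be smooth with bounded derivatives. If $E$, $\operatorname{curl}E$, and $\operatorname{div}(\varepsilon_fE)$ lie in $L^2(\mathbb R^3)$, then $E\in H^1(D_\pm)$.*

*Proof of Lemma B.1.* Pull $E$ back as a 1-form by $(y,z)\mapsto(y,z+f(y))$. The resulting field $u$ satisfies $\operatorname{curl}u\in L^2$ and $\operatorname{div}(Au)\in L^2$. Here $A=\varepsilon_\pm A_0(y)$ for $\pm z>0$, where $A_0$ is smooth, has bounded derivatives, and is uniformly positive definite.

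Put $\varphi=(\Delta-1)^{-1}\operatorname{div}u\in H^1$. Then $v=u-\nabla\varphi$ has curl and divergence in $L^2$, so $v\in H^1$. Taking horizontal difference quotients in
$$\operatorname{div}(A\nabla\varphi)=\operatorname{div}(Au)-\operatorname{div}(Av)$$
gives $\nabla_y\nabla\varphi\in L^2$. Hence $\nabla_yu\in L^2$.

The curl equation now gives $\partial_zu_1,\partial_zu_2\in L^2$. The divergence equation gives $\partial_zu_3\in L^2$ in each half-space. ∎
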